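\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Generating functions and homotopy groups]{Generating functions and homotopy groups\\ of the space of contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourgeois used contact homology to find infinite subgroups in homotopy groups of the space of contact structures on torus bundles, on unit cotangent bundles and on $T^5$. We obtain these subgroups without contact homology. Except for $T^5$, they all come from one lemma, proved with a generating function and the Brouwer degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Xi(M)$ be the space of cooriented contact structures on a closed manifold $M$. Geiges and Gonzalo \cite{GG} deduced from the classification of tight contact structures that $\pi_1(\Xi(M))$ has elements of infinite order when $M$ is a $T^2$-bundle over $S^1$. Bourgeois \cite{B} proved this again by letting families of contact structures act on contact homology. In the same way he found a subgroup $\ZZ^3$ in $\pi_1(\Xi(T^5))$. He also found elements of infinite order in $\pi_{2n-1}(\Xi(ST^*X))$, where $X$ is $T^{2n}$ or a closed orientable negatively curved $2n$-manifold with $H_1(X,\ZZ)\neq0$.

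Our purpose is to give a simpler proof of these results. For torus bundles and unit cotangent bundles, the proof is finite-dimensional and uses no holomorphic curves and no classification theorem. It also shows that nonpositive curvature is enough, with no condition on $H_1(X,\ZZ)$. For $T^5$ we still need holomorphic discs, but no chain complex, gluing or orientation. The action on contact homology, which is the tool of \cite{B}, plays no role here. For torus bundles we make explicit a hypothesis that is implicit in \cite{B}; see Remark \ref{rem:onto}.

The main point is that a family of contactomorphisms of $ST^*\RR^{k+1}$ which moves base points a bounded distance cannot rotate the fibers. To see this, we follow the images of two fibers as these are pulled apart. While the fibers are close, the relative position of the images records the rotation. When they are far apart, it records only the direction from one base point to the other. The images never meet, so the two records must agree.

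We compare them using the following classical fact about the $1$-jet bundle $J^1Y$, with its contact form $dz-p\,dy$.

\begin{theorem}[Chaperon \cite{Cha}, Chekanov \cite{Che}]
Let $Y$ be a closed manifold and let $\Lambda\subset J^1Y$ be Legendrian isotopic to the zero section. Then there is a smooth function $S:Y\times\RR^K\to\RR$, equal to a nondegenerate quadratic form $Q(e)$ outside a compact set, such that
$$
\Lambda=\{(y,\partial_yS(y,e),S(y,e)) : \partial_eS(y,e)=0\}.
$$
\end{theorem}

Several ingredients come from earlier work. Differences of generating functions were used by Viterbo \cite{V}, and by Traynor \cite{T} for Legendrian links. Generating functions were applied to fibers of $ST^*\RR^{k+1}$ by Colin, Ferrand and Pushkar \cite{CFP} and by Chernov and Nemirovski \cite{CN}, and to spheres of Legendrian submanifolds by Sabloff and Sullivan \cite{SS}. The closest predecessor is the paper of Massot and Niederkr\"uger \cite{MN}. They replace contact homology by holomorphic discs in order to detect contact mapping classes, on $T^3$ among other manifolds, and our treatment of $T^5$ applies their method. In dimension $3$, convex surface theory gives complete computations for some of the examples \cite{GK,GM}.

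\section{Bounded families of contactomorphisms}

We first pass from contact structures to contactomorphisms in the standard way (see \cite{GG}). Let $I=[0,1]$. All families are smooth.

\begin{lemma}\label{lem:gray}
Let $(M,\xi)$ be a closed contact manifold, and let $\phi_s$, $s\in I^k$, be diffeomorphisms of $M$ that preserve $\xi$ for $s\in\partial I^k$. If $s\mapsto\phi_s^*\xi$ is trivial in $\pi_k(\Xi(M),\xi)$, then the family $\phi_s$ is homotopic, relative to $\partial I^k$, to a family of contactomorphisms.
\end{lemma}

\begin{proof}
Let $\xi_{s,\tau}$ be a homotopy from $\phi_s^*\xi$ to $\xi$, constant for $s\in\partial I^k$. Gray's theorem gives isotopies $g_{s,\tau}$ with $g_{s,\tau}^*\xi_{s,\tau}=\xi_{s,0}$. They depend smoothly on $s$ and equal the identity for $s\in\partial I^k$. The required homotopy is $\phi_s\circ g_{s,\tau}^{-1}$.
\end{proof}

Let $k\ge1$ and let $\nu:N\to S^k\subset\RR^{k+1}$ be a connected finite covering. Consider the contact manifold
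$$
V_N=\RR^{k+1}\times N,\qquad \alpha=\nu(q)\cdot dx,
$$
with its projection $\pi:V_N\to N$. For $N=S^k$ this is $ST^*\RR^{k+1}$. We identify $V_N$ with $J^1N$ by sending $(x,q)$ to the $1$-jet at $q$ of the function $x\cdot\nu$. This preserves the contact forms and takes $\{0\}\times N$ to the zero section.

\begin{lemma}\label{lem:main}
Let $q_0,q_1\in N$ satisfy $\nu(q_1)=-\nu(q_0)$. Let $\psi_s$, $s\in I^k$, be contactomorphisms of $V_N$ with $\psi_0=\mathrm{id}$, and put $\gamma(s)=\pi\psi_s^{-1}(0,q_0)$. Assume that
\begin{itemize}
\item[(a)] for some constant $C$, every $\psi_s$ changes the coordinate $x$ by at most $C$;
\item[(b)] $\psi_s(x,\gamma(s))=(x,q_0)$ for all $s\in\partial I^k$ and all $x$.
\end{itemize}
Then $\gamma:I^k\to N$ has degree zero at $q_1$.
\end{lemma}

Since $\psi_s^*\alpha$ is a positive multiple of $\alpha$, condition (b) implies $\nu(\gamma(s))=\nu(q_0)$ on $\partial I^k$. Thus $q_1\notin\gamma(\partial I^k)$ and the degree is defined. Note that (b) holds if $\psi_s=\mathrm{id}$ on $\partial I^k$.

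\begin{proof}
Put $v=\nu(q_0)$ and fix $T>2C$. After applying a smooth step function to each coordinate of $s$, we may assume that $\psi_s$ is defined for all $s\in\RR^k$.

\smallskip\noindent
{\it Step 1: a generating function.}
For $b=(s,t)\in\RR^{k+1}$, the map $\iota_b(w)=\psi_s(tv,w)$ is a Legendrian embedding of $N$, and $\iota_0$ is the zero section. Choose a compactly supported smooth map $\kappa:\RR^{k+1}\to\RR^{k+1}$ equal to the identity near $I^k\times[0,T]$. Regard it as defined on the sphere $B=\RR^{k+1}\cup\{\infty\}$. Then
$$
\big\{\big(b,\ \alpha(\partial_b\iota_{\kappa(b)}(w)),\ \iota_{\kappa(b)}(w)\big) : b\in B,\ w\in N\big\}
$$
is a Legendrian submanifold of $T^*B\times J^1N=J^1(B\times N)$. Scaling $\kappa$ to $0$ isotopes it to the zero section, so it has a generating function $S$ as in the Introduction.

We restrict $S$ to $(s,t)\in I^k\times[0,T]$, and write $jS(s,t,q,e)\in V_N$ for the $1$-jet of $S(s,t,\cdot,e)$ at $q$. At a point where $\partial_eS=0$, there is $w\in N$ such that
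\begin{equation}\label{eq:gen}
jS=\psi_s(tv,w),\qquad \partial_tS=(\psi_s^*\alpha)_{(tv,w)}(v).
\end{equation}
In particular, $\partial_tS$ has the sign of $\nu(w)\cdot v$ there.

\smallskip\noindent
{\it Step 2: the difference function.} Put
$$
G(s,t,q,e,e')=S(s,t,q,e)-S(s,0,q,e').
$$
Its derivatives in $t$ and $q$ are bounded. Its gradient $\nabla_{e,e'}G$ differs by a bounded term from that of the nondegenerate form $Q(e)-Q(e')$. We claim the following.
\begin{itemize}
\item[(i)] If $t>0$, then $0$ is not a critical value of $G(s,t,\cdot,\cdot,\cdot)$.
\item[(ii)] If $t=T$, or if $s\in\partial I^k$ and $t>0$, then all critical values of $G(s,t,q_0,\cdot,\cdot)$ are positive.
\end{itemize}
By (\ref{eq:gen}), a critical point with value $0$ in (i) would give $\psi_s(tv,w)=\psi_s(0,w')$, which is impossible. A critical value in (ii) equals $(x-x')\cdot v$, where $(x,q_0)=\psi_s(tv,w)$ and $(x',q_0)=\psi_s(0,w')$. By (a) it is at least $t-2C$, and by (b) it equals $t$ when $s\in\partial I^k$.

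Now choose $\mu>0$ such that $\mu\|\partial_e^2S\|\le1$ everywhere, and define
$$
P=\pi\psi_s^{-1}\big(jS(s,0,q,e')\big)\in N,\qquad
\Theta=e-e'+\mu\nabla_eS(s,0,q,e')\in\RR^K .
$$
Where $\Theta=0$, Taylor's formula for $S(s,0,q,\cdot)$ at $e'$ gives
\begin{equation}\label{eq:taylor}
G\le S(s,t,q,e)-S(s,0,q,e)-\tfrac{\mu}{2}\,|\nabla_eS(s,0,q,e')|^2 .
\end{equation}
So $G$ is bounded above on $\{\Theta=0\}$. Our last claim about $G$ is this.
\begin{itemize}
\item[(iii)] There is $\varepsilon\in(0,T)$ such that $G<0$ wherever $t=\varepsilon$, $P=q_1$ and $\Theta=0$.
\end{itemize}
Otherwise there is a sequence of points with $t\to0^+$, $P=q_1$, $\Theta=0$ and $G\ge0$. By (\ref{eq:taylor}), $\nabla_eS(s,0,q,e')\to0$ along it. Hence $e'$ stays bounded and $e-e'\to0$. Divide (\ref{eq:taylor}) by $t$ and pass to a convergent subsequence. In the limit we get a point $(s,0,q,e)$ where $\partial_eS=0$ and $\partial_tS\ge0$. But the corresponding $w$ in (\ref{eq:gen}) is $P=q_1$, and $\nu(q_1)\cdot v=-1$. This contradiction proves (iii).

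\smallskip\noindent
{\it Step 3: a deformation.}
Let $E\subset\RR^K\times\RR^K$ be a $K$-dimensional subspace on which $Q(e)-Q(e')$ is positive definite. Consider the map
$$
Z_0:I^k\times E\to I^k\times[\varepsilon,T]\times N\times\RR^{2K},\qquad Z_0(s,\eta)=(s,T,q_0,\eta).
$$
We have $G\circ Z_0\to+\infty$ as $|\eta|\to\infty$. We deform $Z_0$ by two flows, whose vector fields grow at most linearly in $(e,e')$.

The first is the flow of $\nabla_{e,e'}G$. By (ii), this vector field does not vanish on $\{t=T,\ q=q_0,\ G\le0\}$. As it is large at infinity, it is bounded away from zero on this set. So in finite time it carries the whole image of $Z_0$ into $\{G>0\}$.

For the second, take a smooth function $\chi\ge0$ on $I^k\times N$ that vanishes exactly on $\partial I^k\times\{q_0\}$, and put $U=\chi\nabla_qG+\nabla_{e,e'}G$. On $\{G=0,\ t\ge\varepsilon\}$, the function
$$
dG(U)=\chi|\nabla_qG|^2+|\nabla_{e,e'}G|^2
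$$
is positive, by (i) where $\chi>0$ and by (ii) where $\chi=0$. Being large at infinity, it is bounded away from zero there. For a large constant $c$, the function $G$ therefore increases along $-\partial_t+cU$ at all points of this set, so the flow of $-\partial_t+cU$ preserves $\{G>0\}$. We follow it for time $T-\varepsilon$. In this time, $G$ decreases by at most $T\sup|\partial_tG|$ along any trajectory.

Together, the two flows give a homotopy $Z_\tau$, $\tau\in I$, that preserves $s$ and has these properties:
\begin{itemize}
\item $G\circ Z_\tau\to+\infty$ as $|\eta|\to\infty$, uniformly in $s$ and $\tau$;
\item $Z_\tau$ maps $\partial I^k\times E$ into $\{q=q_0\}$;
\item $Z_1$ takes values in $\{t=\varepsilon,\ G>0\}$.
\end{itemize}

\smallskip\noindent
{\it Step 4: the degree.} Let
$$
F_\tau=(P,\Theta)\circ Z_\tau:I^k\times E\to N\times\RR^K .
$$
The sets $F_\tau^{-1}(q_1,0)$ lie in a fixed compact set, because $G$ is bounded above on $\{\Theta=0\}$. They avoid $\partial I^k\times E$, where $P\circ Z_\tau=\gamma(s)\ne q_1$ by (b). So the degree of $F_\tau$ at $(q_1,0)$ is defined and independent of $\tau$. It is zero, since $F_1$ misses $(q_1,0)$ by (iii).

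On the other hand, $F_0$ has the form
$$
F_0(s,\eta)=\big(\pi\psi_s^{-1}(x(s,\eta),q_0),\ \Theta_0\eta+r(s,\eta)\big),
$$
where $r$ is bounded and $\Theta_0(e,e')=e-e'+\mu\nabla Q(e')$. On the kernel of $\Theta_0$, Taylor's formula gives $Q(e)-Q(e')\le0$. Hence $\Theta_0:E\to\RR^K$ is an isomorphism. Now scale $x$ and $r$ to zero. The preimage of $(q_1,0)$ stays bounded, and by (b) it stays away from $\partial I^k\times E$. We arrive at the map $\gamma\times\Theta_0$, whose degree at $(q_1,0)$ is, up to sign, that of $\gamma$ at $q_1$.
\end{proof}

We now specialize to unit cotangent bundles. Let $X$ be a closed connected Riemannian manifold of dimension $k+1$. Let $b_s$, $s\in I^k$, be orthogonal automorphisms of $T^*X$ covering the identity of $X$, with $b_s=\mathrm{id}$ on $\partial I^k$. The {\it degree} of this family is the degree of the map $s\mapsto b_s(p)$ from $I^k/\partial I^k$ to the fiber of $ST^*X$ through a point $p$.

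\begin{lemma}\label{lem:cosphere}
If $X$ has nonpositive sectional curvature and $b_s$ has degree $d\neq0$, then $s\mapsto b_s^*\xi_{can}$ has infinite order in $\pi_k(\Xi(ST^*X),\xi_{can})$.
\end{lemma}

\begin{proof}
The $j$-th multiple of this class comes from a family of degree $jd$, so it suffices to show that the class is not trivial. If it is, Lemma \ref{lem:gray} gives a homotopy, relative to $\partial I^k$, from $b_s$ to a family of contactomorphisms. Lift $b_s$ to bundle automorphisms over the universal cover $\widetilde X$, and lift the homotopy. We obtain contactomorphisms $\psi_s$ of $ST^*\widetilde X$ with $\psi_s=\mathrm{id}$ on $\partial I^k$. By compactness, the tracks of the homotopy have bounded length, so the $\psi_s$ move base points a bounded distance.

Since the curvature is nonpositive, the inverse of the exponential map at a point is a $1$-Lipschitz diffeomorphism $\widetilde X\to\RR^{k+1}$. It induces a contactomorphism $ST^*\widetilde X\to V_{S^k}$, under which $\psi_s$ satisfies (a) and (b). But $\gamma$ is homotopic, relative to $\partial I^k$, to $s\mapsto b_s^{-1}(q_0)$, which has degree $-d$. This contradicts Lemma \ref{lem:main}.
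\end{proof}

\section{The fundamental group of $\Xi(M)$}

We begin with the contact structures $\xi_n=\ker(\cos(n\theta)\,dx_1+\sin(n\theta)\,dx_2)$, $n\ge1$, on $T^3=T^2\times\RR/2\pi\ZZ$.

\begin{proposition}\label{prop:T3}
For every $n\geq1$, the group $\pi_1(\Xi(T^3),\xi_n)$ has an element of infinite order.
\end{proposition}

\begin{proof}
Let $\phi_s(x,\theta)=(x,\theta+2\pi s)$. Suppose that the $j$-th power of the loop $\phi_s^*\xi_n$ is trivial. By Lemma \ref{lem:gray}, the loop $\phi_{js}$ is homotopic to a loop of contactomorphisms. Like $\phi_{js}$, this loop lifts to a loop $\psi_s$ on $\RR^2\times\RR/2\pi\ZZ$, which is $V_N$ for $\nu(\theta)=(\cos n\theta,\sin n\theta)$. Condition (a) holds since $T^3$ is compact, and $\gamma$ has degree $-j$. Hence $j=0$ by Lemma \ref{lem:main}.
\end{proof}

Next, let $A\in SL(2,\ZZ)$, and let $T^3_A$ be the quotient of $T^2\times\RR$ by $(x,\theta)\mapsto(Ax,\theta+2\pi)$. Giroux's contact structure $\zeta_n$ on $T^3_A$ \cite{G} is given by
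$$
\cos f(\theta)\,dx_1+\sin f(\theta)\,dx_2=0,\qquad f'>0,\qquad f(\theta+2\pi)=\bar A(f(\theta)).
$$
Here $\bar A:\RR\to\RR$ lifts the action of $A$ on the circle of cooriented lines, and $n\geq1$ is determined by
$$
2(n-1)\pi<\sup_\theta\,(f(\theta+2\pi)-f(\theta))\le2n\pi .
$$
We assume that $f$ maps $\RR$ onto $\RR$.

\begin{proposition}\label{prop:bundle}
The group $\pi_1(\Xi(T^3_A),\zeta_n)$ has an element of infinite order.
\end{proposition}

\begin{proof}
Put $h(\theta)=f^{-1}(f(\theta)+2\pi)$. Since $\bar A$ commutes with translation by $2\pi$, so does $h$. Therefore
$$
\phi_s(x,\theta)=(x,(1-s)\theta+sh(\theta)),\qquad s\in I,
$$
is an isotopy of $T^3_A$. As $\phi_1$ preserves $\zeta_n$, the contact structures $\phi_s^*\zeta_n$ form a loop.

Suppose that its $j$-th power is trivial for some $j\ge1$. Apply Lemma \ref{lem:gray} to the concatenation of the isotopies $\phi_1^i\circ\phi_s$, $0\le i<j$. Lift the result to $T^2\times\RR$ and use the coordinate $\vartheta=f(\theta)$. We get a contact isotopy $\psi_s$ for $\cos\vartheta\,dx_1+\sin\vartheta\,dx_2$, whose lift to $\RR^2\times\RR$ goes from the identity to $(x,\vartheta)\mapsto(x,\vartheta+2\pi j)$.

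Cut off its contact Hamiltonian outside a neighborhood of the compact set swept out by $T^2\times\{-2\pi j\}$. The new isotopy agrees with $\psi_s$ on this torus, and is supported in $T^2\times(-m\pi,m\pi)$ for some integer $m$. Regard it as an isotopy of $T^2\times N$, where $N=\RR/2\pi m\ZZ$ and $\nu(\vartheta)=(\cos\vartheta,\sin\vartheta)$. Its lift to $V_N$ satisfies (a) and (b) with $q_0=0$. The path $\gamma$ runs from $0$ to $-2\pi j$ inside $(-m\pi,m\pi)$, so it has degree $-1$ at $q_1=-\pi$. This contradicts Lemma \ref{lem:main}.
\end{proof}

\begin{remark}\label{rem:onto}
The function $f$ is automatically onto, except possibly when $n=1$, $\operatorname{tr}A\ge2$ and $A\neq\mathrm{id}$. Indeed, a finite limit $c$ of $f$ is a fixed point of $\bar A$. Then all of $c+\pi\ZZ$ is fixed and $f$ avoids it, so the range of $f$ has length at most $\pi$. We make no claim about this case. The statement in \cite{B} does not exclude it, but the proof there does not apply to it: that proof moves each fiber to the next one with the same cooriented contact planes, and here there is no next one. Note also that the path $f(\theta-2\pi s)$ used in \cite{B} does not close up for general $A$, which is why we use $h$.
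\end{remark}

Now let $\Sigma_g$ be a closed oriented surface of genus $g>1$.

\begin{proposition}\label{prop:surface}
The group $\pi_1(\Xi(ST^*\Sigma_g),\xi_{can})$ has an element of infinite order.
\end{proposition}

\begin{proof}
Choose a hyperbolic metric and apply Lemma \ref{lem:cosphere} to the rotations of the fibers by $2\pi s$.
\end{proof}

Finally we consider Lutz's contact structure $\xi$ on $T^5$ \cite{L}, in the form used in \cite{B}. The function
$$
\varphi=\varphi_1+i\varphi_2=\epsilon\,e^{i\theta_3}(\sin\theta_1+i\sin\theta_2)
$$
defines an open book on $T^3$, whose pages are the level sets of $\arg\varphi$. Then $\xi$ is the kernel of a contact form
$$
\alpha=\varphi_1\,d\theta_4+\varphi_2\,d\theta_5+\beta,
$$
where $\beta$ is a $1$-form on $T^3$ such that $d\beta$ is an area form on each page. We do not know how to identify a cover of this contact manifold with a jet space. In place of Lemma \ref{lem:main} we use the following statement, due to Massot and Niederkr\"uger \cite[Section 2]{MN}. A direct proof is given in the Appendix.

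\begin{lemma}\label{lem:displace}
Let $\alpha$ be a contact form with no contractible closed Reeb orbit on a closed manifold $M$. Let $L$ be a closed connected Lagrangian submanifold of $W=(\RR\times M,d(e^r\alpha))$ with $\pi_2(W,L)=0$. Then no compactly supported Hamiltonian isotopy displaces $L$ from itself.
\end{lemma}

\begin{proposition}\label{prop:T5}
The translations in $\theta_1,\theta_2,\theta_3$ induce an injective morphism $\ZZ^3\to\pi_1(\Xi(T^5),\xi)$.
\end{proposition}

\begin{proof}
We first check the condition on Reeb orbits. Write the Reeb field as $R=Y+c_1\partial_{\theta_4}+c_2\partial_{\theta_5}$, with $Y$ tangent to $T^3$. The equation $\imath(R)d\alpha=0$ reads
$$
d\varphi(Y)=0,\qquad \imath(Y)d\beta=c_1\,d\varphi_1+c_2\,d\varphi_2 .
$$
So $\varphi$ is constant along each orbit. Where $\varphi=0$, the vector $Y$ is parallel to $\partial_{\theta_3}$ and $\beta(Y)=1$, so $d\theta_3(R)\neq0$. Where $\varphi\neq0$, we have $c_1\varphi_1+c_2\varphi_2\neq0$. Otherwise $\imath(Y)d\beta$ would be a multiple of $d\arg\varphi$ and would vanish on the page, giving first $Y=0$ and then $c_1=c_2=0$. Thus each orbit is transverse to the kernel of a $1$-form with constant coefficients, and no closed orbit is contractible.

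Suppose now that $(m_1,m_2,m_3)\neq0$ lies in the kernel of our morphism. Choose $j\in\{1,2\}$ and $l\in\{1,2,3\}\setminus\{j\}$ with $m_l\neq0$. The equations
$$
\theta_{3-j}=\pi/2,\qquad \theta_3=-\arg(\sin\theta_1+i\sin\theta_2)
$$
define an embedded circle $\Gamma$ in the page $\{\varphi_1>0,\ \varphi_2=0\}$, homotopic in $T^3$ to the $\theta_j$-circle. On the $3$-torus
$$
L=\{(r,\theta)\in\RR\times T^5 : (\theta_1,\theta_2,\theta_3)\in\Gamma,\ e^r\varphi_1=1\},
$$
the form $e^r\alpha$ equals $d\theta_4+(\beta/\varphi_1)|_\Gamma$, which is closed. So $L$ is Lagrangian.

Let $M\to T^5$ be the cover that unwraps $\theta_l$ exactly $|m_l|+1$ times. The preimage of $L$ in $\RR\times M$ consists of $|m_l|+1$ disjoint copies of $L$, permuted freely by the deck group. They are $\pi_1$-injective and $\pi_2(M)=0$, so Lemma \ref{lem:displace} applies to each of them. By Lemma \ref{lem:gray}, the loop of translations in the class $(m_1,m_2,m_3)$ is homotopic to a loop of contactomorphisms. This loop lifts to a contact isotopy of $M$ ending at a nontrivial deck transformation. The induced Hamiltonian isotopy of $\RR\times M$, cut off outside a large compact set, displaces each copy of $L$. This is a contradiction.
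\end{proof}

\section{Higher homotopy groups}

By Lemma \ref{lem:cosphere}, it only remains to construct families of bundle automorphisms with nonzero degree. We parametrize them by the based sphere $S^{2n-1}=I^{2n-1}/\partial I^{2n-1}$.

\begin{proposition}\label{prop:torus}
For every $n\ge1$, the group $\pi_{2n-1}(\Xi(T^{2n}\times S^{2n-1}),\xi_{can})$ has an element of infinite order.
\end{proposition}

\begin{proof}
For $s\in S^{2n-1}$, let $\rho_s$ be the reflection in $s^\perp$, and let $s_0$ be the base point. Let $b_s=\rho_s\rho_{s_0}$ act on each fiber of $T^*T^{2n}=T^{2n}\times\RR^{2n}$. The map $s\mapsto b_s(s_0)=2(s\cdot s_0)s-s_0$ has degree $2$: a generic point has two antipodal preimages, and the antipodal map of $S^{2n-1}$ preserves orientation. Apply Lemma \ref{lem:cosphere} to the flat metric.
\end{proof}

When the cotangent bundle is not trivial, we construct the family by obstruction theory.

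\begin{proposition}\label{prop:curv}
Let $X$ be a closed connected orientable manifold of dimension $2n\ge2$ with nonpositive sectional curvature. Then $\pi_{2n-1}(\Xi(ST^*X),\xi_{can})$ has an element of infinite order.
\end{proposition}

\begin{proof}
For $n=1$ we rotate the fibers, so let $n\ge2$. The Euler class $e$ and the Pontryagin classes $p_1,\dots,p_{n-1}$ freely generate the rational cohomology ring of $BSO(2n)$. Hence the map they define,
$$
BSO(2n)\to \mathcal K=K(\ZZ,2n)\times\prod_{i=1}^{n-1}K(\ZZ,4i),
$$
has a simply connected homotopy fiber $F$ with finite homotopy groups.

Let $\sigma$ generate $H^{2n}(S^{2n},\ZZ)$. Consider the map $S^{2n}\times X\to\mathcal K$ given by the classes $e(T^*X)+\sigma$ and $p_i(T^*X)$. Over $\{pt\}\times X$, the bundle $T^*X$ provides a lift to $BSO(2n)$. The successive obstructions to extending this lift lie in the finite groups
$$
H^{i+1}(S^{2n}\times X,\{pt\}\times X;\pi_i(F)).
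$$
A based self-map of $S^{2n}$ of degree $m$ acts on these groups as multiplication by $m$. So each obstruction vanishes after precomposition with such a map, for a suitable $m\ge1$. After finitely many steps we obtain an oriented bundle of rank $2n$ on $S^{2n}\times X$. It restricts to $T^*X$ on $\{pt\}\times X$, and has Euler number $d\neq0$ on $S^{2n}\times\{pt\}$.

On the product of either hemisphere with $X$, this bundle is isomorphic to the pullback of $T^*X$. The clutching map is a family $b_s$, $s\in S^{2n-1}$, of automorphisms of $T^*X$, which we may take smooth, orthogonal and based. Its degree is $\pm d$, and Lemma \ref{lem:cosphere} applies.
\end{proof}

\section*{Appendix: proof of Lemma \ref{lem:displace}}

This lemma is used only for $T^5$. The argument is Gromov's \cite{Gr}, in the version with strips \cite[Section 9.2]{MS} that is suggested in \cite{MN}. As in \cite{MN}, the negative end is handled by a theorem of Hofer.

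Let $\omega=d(e^r\alpha)$. Let $J$ be an $\RR$-invariant compatible almost complex structure that preserves $\ker\alpha$ and sends $\partial_r$ to the Reeb field. Hofer's theorem \cite[Theorem 31]{H} says that $\alpha$ has a contractible closed Reeb orbit if there is a nonconstant $J$-holomorphic plane $v$ in $W$ with
$$
\sup_\chi\int v^*d(\chi(r)\alpha)<\infty,
$$
where $\chi$ ranges over the smooth nondecreasing functions $\RR\to[0,1]$.

Suppose that a compactly supported Hamiltonian $H_t$, with vector field $X_t$ and flow $\Phi_t$, satisfies $\Phi_1(L)\cap L=\emptyset$. Choose $a$ such that $L$ and the support of $H$ lie in $\{|r|<a\}$. Let $\rho_\ell:\RR\to[0,1]$, $\ell\ge0$, be a smooth family of functions supported in $[-\ell-1,\ell+1]$, with $\rho_0=0$, $\int|\rho_\ell'|\le2$, and $\rho_\ell=1$ on $[-\ell,\ell]$ for $\ell\ge1$. Let $D$ be the closed unit disc, and identify $D\setminus\{\pm1\}$ conformally with the strip $\RR\times[0,1]$, with coordinates $(\sigma,t)$. Fix $x_0\in L$ and consider maps $u:(D,\partial D,1)\to(W,L,x_0)$ such that
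\begin{equation}\label{eq:floer}
\partial_\sigma u+J\big(\partial_tu-\rho_\ell(\sigma)X_t(u)\big)=0 .
\end{equation}
By the maximum principle, every solution stays in $\{r\le a\}$.

Let $g:\RR\to[0,\infty)$ be smooth and nondecreasing, with $g(r)=e^r$ on $[-a,a]$. The form $\omega_g=d(g(r)\alpha)$ is nonnegative on complex lines, and $\int u^*\omega_g=0$ because $\pi_2(W,L)=0$. Using (\ref{eq:floer}) and integrating by parts, we get
\begin{equation}\label{eq:energy}
\iint\omega_g(\partial_\sigma u,J\partial_\sigma u)\,d\sigma\,dt=\Big|\iint\rho_\ell'(\sigma)H_t(u)\,d\sigma\,dt\Big|\le E:=2\max|H| .
\end{equation}

Measure lengths with the metric $\omega(\cdot,J\cdot)$, and let $\ell\ge1$. By (\ref{eq:energy}) with $g=e^r$, some $\sigma\in[-\ell,\ell]$ satisfies $\int_0^1|\partial_tu-X_t(u)|^2dt\le E/2\ell$. The path $t\mapsto\Phi_t^{-1}(u(\sigma,t))$ then has length $O(\ell^{-1/2})$. It joins the disjoint compact sets $L$ and $\Phi_1^{-1}(L)$, so there is no solution for some large $\ell=\ell_0$. For $\ell=0$, the only solution is the constant one, which is regular and has index $0$.

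The solutions $(\ell,u)$ with $0\le\ell\le\ell_0$ form the zero set of a Fredholm section of index $1$. If this set were compact, a small perturbation would turn it into a compact $1$-manifold with exactly one boundary point. So it is not compact. By elliptic regularity and the condition $u(1)=x_0$, there are solutions $u_n$ with $\max_D|du_n|\to\infty$, for an $\RR$-invariant metric on $W$.

Rescale $u_n$ at a point $z_n$ where this maximum is attained, and put $r_n=r(u_n(z_n))$. The Hamiltonian term disappears in the limit. After passing to a subsequence, we are in one of three cases.

\smallskip
(1) The limit is a nonconstant $J$-holomorphic half-plane of finite $\omega$-area, with boundary on $L$. Since the area is finite, there are semicircles with radii tending to infinity whose images have lengths tending to $0$. These short arcs have their ends on $L$, so they can be homotoped into $L$ across areas tending to $0$. As $\pi_2(W,L)=0$, the half-plane has area $0$, a contradiction.

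(2) The sequence $r_n$ is bounded, and the limit is a nonconstant $J$-holomorphic plane of finite $\omega$-area in $\{r\le a\}$. Again there are large circles whose images have lengths tending to $0$. The primitive $e^r\alpha$ has norm $e^{r/2}\le e^{a/2}$, so the area is $0$ by Stokes' theorem, a contradiction.

(3) We have $r_n\to-\infty$, and after translation by $-r_n$ the limit is a nonconstant $J$-holomorphic plane $v$. Given $\chi$, apply (\ref{eq:energy}) to $u_n$ with a function $g$ equal to $e^{-a-1}\chi(r-r_n)$ for $r\le-a-1$. In the limit we obtain $\int v^*d(\chi(r)\alpha)\le e^{a+1}E$. Hofer's theorem now gives a contractible closed Reeb orbit, contrary to our assumption. \qed

\end{document}
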